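\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\CC}{\mathcal{C}_0}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of chaos in the mixed even-spin models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider two mixed even-spin models that share their disorder and whose temperature parameters are proportional on a large set of degrees, but not on all degrees. W.-K. Chen proved that the overlap between configurations sampled from the two Gibbs measures converges to a constant. We give a short proof of this theorem. It needs neither the positivity of the overlap nor any analysis of approximate minimizers of the Parisi functional. It treats all Gaussian external fields at once, including the constant fields that the original argument left open. The same proof gives Chen's theorem on chaos in disorder.
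\end{abstract}

\section{Introduction and main results}

A spin glass is called chaotic if a small change of its parameters reorganizes the Gibbs measure. The usual test is to sample one configuration before the change and one after it, and to ask whether their overlap is asymptotically constant. For changes of the disorder, this was proved by Chatterjee \cite{Chatt09} in zero external field and by Chen \cite{Chen13} in the presence of a field.

Changes of temperature are harder to treat. Under a non-proportionality condition on the temperature parameters, Chen and Panchenko \cite{CP13} showed that the absolute value of the overlap is close to its Gibbs average. Chen \cite{Chen14} then proved that the overlap converges to a constant. Later, Panchenko \cite{Pan16} obtained chaos in temperature for generic even models, and Aronow and Lopatto \cite{AL26} for the Sherrington--Kirkpatrick model in zero field. These two results concern a change of the global temperature, which Chen's condition excludes, and they rely on the full structure of the overlap array. The purpose of this paper is to give a short proof of the theorem of \cite{Chen14}.

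We first describe the model. For $\sigma,\tau\in\Sigma_N=\{-1,+1\}^N$, let $R(\sigma,\tau)=N^{-1}\sum_{i\le N}\sigma_i\tau_i$. For $j=1,2$ and $p\ge1$, set
\[
X^j_p(\sigma)=\frac{1}{N^{p-1/2}}\sum_{i_1,\ldots,i_{2p}\le N}g^j_{i_1,\ldots,i_{2p}}\sigma_{i_1}\cdots\sigma_{i_{2p}}.
\]
Here the pairs $(g^1_{i_1,\ldots,i_{2p}},g^2_{i_1,\ldots,i_{2p}})$ are independent Gaussian vectors whose coordinates are standard and have correlation $t_p\in[0,1]$. Let $(\beta_{j,p})_{p\ge1}$ be nonnegative, not all zero, with $\sum_p2^{2p}\beta_{j,p}^2<\infty$. Let $(h^1,h^2)$ be a Gaussian vector, which need not be centered and may be degenerate. Let $(h^1_i,h^2_i)_{i\le N}$ be i.i.d.\ copies of it, independent of the disorder. The Hamiltonians are
\[
H^j(\sigma)=X^j(\sigma)+\sum_{i\le N}h^j_i\sigma_i,\qquad X^j(\sigma)=\sum_{p\ge1}\beta_{j,p}X^j_p(\sigma).
\]
Thus $\e X^j(\sigma)X^j(\tau)=N\xi_j(R(\sigma,\tau))$ and $\e X^1(\sigma)X^2(\tau)=N\xi_{1,2}(R(\sigma,\tau))$, where
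\[
\xi_j(x)=\sum_{p\ge1}\beta_{j,p}^2x^{2p},\qquad \xi_{1,2}(x)=\sum_{p\ge1}t_p\beta_{1,p}\beta_{2,p}x^{2p}.
\]
Let $Z_N^j=\sum_\sigma\exp H^j(\sigma)$ and $G^j_N(\sigma)=\exp H^j(\sigma)/Z^j_N$. We write $\la\cdot\ra$ for the average over independent samples $\sigma,\sigma^1,\sigma^2,\ldots$ from $G^1_N$ and $\tau,\tau^1,\tau^2,\ldots$ from $G^2_N$.

Put $\II_j=\{p:\beta_{j,p}\ne0\}$. Let $\CC$ be the family of sets $\II\subseteq\mathbb N$ for which $1$ and $(x^{2p})_{p\in\II}$ span a dense subspace of $C[0,1]$. The conditions of \cite{Chen14} are the following.
\begin{itemize}
\item[$(C_1)$] For some $\mathcal A\subseteq\II_1$ with $\mathcal A\in\CC$, some $p_0\in\II_1\setminus\mathcal A$ and some $\kappa\in\mathbb R$, we have $\beta_{2,p}=\kappa\beta_{1,p}$ on $\mathcal A$ and $\beta_{2,p_0}\ne\kappa\beta_{1,p_0}$.
\item[$(C_2)$] The same holds with the two systems interchanged.
\end{itemize}
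They imply $\II_1,\II_2\in\CC$. They hold, for example, if all the coefficients are positive and the two sequences differ only at $p=1$.

\begin{theorem}[Temperature chaos]\label{thm:T}
Assume that $t_p=1$ for all $p$ and that $(C_1)$ and $(C_2)$ hold. Then there is a constant $u_f$ such that
\begin{equation}\label{chaos}
\lim_{N\to\infty}\e\bigl\la I(|R(\sigma,\tau)-u_f|>\varepsilon)\bigr\ra=0\qquad\text{for all }\varepsilon>0.
\end{equation}
If $\e(h^j)^2=0$ for $j=1$ or $j=2$, then $u_f=0$.
\end{theorem}

This contains Theorem 1 of \cite{Chen14}, which assumes in addition that one of the fields vanishes or that both have positive variance. A few more lines give Theorem 2 of \cite{Chen14}, again with no condition on the variances. The third theorem of that paper, on chaos in external field, is not treated here.

\begin{theorem}[Disorder chaos]\label{thm:D}
Assume that $t_p<1$ for some $p\in\II_1\cap\II_2$. If $\II_1,\II_2\in\CC$, then \eqref{chaos} holds for some constant $u_f$. If $\II_j\in\CC$ and $\e(h^j)^2=0$ for one value of $j$, then \eqref{chaos} holds with $u_f=0$.
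\end{theorem}

Let us outline the proof. Let $c_j$ be the smallest point in the support of the Parisi measure of the $j$-th system, and let $J=[-\sqrt{c_1c_2},\sqrt{c_1c_2}]$. We show that every limit law of $R(\sigma,\tau)$ is carried by $J$, that inside $J$ it is carried by the fixed points of a function $\phi$, and that $\phi$ has at most one fixed point. This outline and the function $\phi$ come from \cite{Chen14}. The proof is shorter for three reasons.

First, the identities of \cite{CP13} say only that the \emph{absolute value} of the overlap is the same for all pairs of replicas. To confine the overlap to $J$, Chen also controls its sign. For this he uses further identities, generated by the randomness of the fields, and Talagrand's positivity theorem \cite[Section 14.12]{Tal11}. We apply the Cauchy--Schwarz inequality to the matrices $\sigma\sigma^{\mathsf T}$ instead of the vectors $\sigma$. Signs then disappear, and the fields play no part in this step. Passing to squared overlaps is a familiar device in even models (see, e.g., \cite{AL26}); its use here is to remove the positivity theorem from the proof.

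Second, we need only one inequality for the Parisi measure. We derive it from an exact formula for the effect of moving mass to the right. The same argument gives $c_j=0$ in zero field, and it replaces the study of approximate minimizers in \cite[Section 2.3]{Chen14} and \cite[Section 14.7]{Tal11}.

Third, we run Guerra's interpolation on a window around each point of $J$ and bound the result by one use of Jensen's inequality at each level. The endpoints of $J$ then need no separate treatment.

Apart from standard Gaussian calculus, we quote three results, none of which involves a coupled system: the regularity of the Parisi equation, the Parisi formula with its derivative, and the basic formula for Ruelle's cascades. They are stated below as (P1), (P2) and (P3).

Section \ref{sec:parisi} proves the inequality for the Parisi measure. Section \ref{sec:guerra} excludes the points of $J$ that are not fixed by $\phi$, and Section \ref{sec:unique} shows that at most one point remains. Section \ref{sec:id} confines the overlap to $J$. The theorems are proved in Section \ref{sec:end}.

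\section{Properties of the Parisi measure}\label{sec:parisi}

This section concerns one system, so we drop the index $j$.

\subsection{The Parisi formula}

For a probability measure $\nu$ on $[0,1]$, write $\nu(s)=\nu([0,s])$. The distance $d(\nu,\nu')=\int_0^1|\nu(s)-\nu'(s)|\,ds$ metrizes weak convergence. If $\nu$ has finite support, define $\Phi_\nu$ on $[0,1]\times\mathbb R$ by $\Phi_\nu(1,x)=\log(2\cosh x)$ and
\begin{equation}\label{rec}
\Phi_\nu(a,x)=\frac1m\log\e\exp m\Phi_\nu\bigl(b,x+z\sqrt{\xi'(b)-\xi'(a)}\bigr)\quad\text{if }\nu(\cdot)=m\text{ on }[a,b).
\end{equation}
Here $z$ is standard Gaussian, and for $m=0$ the right side is read as a plain expectation. Between the atoms of $\nu$,
\begin{equation}\label{pde}
\partial_s\Phi_\nu=-\frac{\xi''(s)}2\bigl(\partial_x^2\Phi_\nu+\nu(s)(\partial_x\Phi_\nu)^2\bigr).
\end{equation}
The Parisi functional is
\[
\PP(\nu)=\e\Phi_\nu(0,h)-\frac12\int_0^1s\,\xi''(s)\nu(s)\,ds.
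\]
We use the following results.
\begin{itemize}
\item[(P1)] \emph{Regularity} \cite{Guerra03,AC15a,AC15b}. The map $\nu\mapsto\Phi_\nu$ extends to all probability measures on $[0,1]$. If $\nu_n\to\nu$ weakly, then $\Phi_{\nu_n}\to\Phi_\nu$ and $\partial_x\Phi_{\nu_n}\to\partial_x\Phi_\nu$ uniformly. Each $\Phi_\nu$ is even in $x$. The derivatives $\partial_x\Phi_\nu$ and $\partial_x^2\Phi_\nu$ are continuous on $[0,1]\times\mathbb R$ and at most $1$ in absolute value. The functional $\PP$ is Lipschitz for $d$.
\item[(P2)] \emph{The Parisi formula and its derivative} \cite{Tal06a,Tal06b,Pan08}, \cite[Chapter 14]{Tal11}. We have $N^{-1}\e\log Z_N\to P:=\min_\nu\PP(\nu)$. The minimizer $\mu$ is unique \cite{AC15b} and is called the Parisi measure. If $\beta_p>0$, then $P$ is differentiable in $\beta_p$ and
\[
\frac{\partial P}{\partial\beta_p}=\beta_p\Bigl(1-\int q^{2p}\,d\mu(q)\Bigr).
\]
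\end{itemize}

We also recall two elementary Gaussian facts. For a finite jointly Gaussian family $(g_i)$, the Poincar\'e inequality gives
\begin{equation}\label{var}
\mathrm{Var}\Bigl(\log\sum_ie^{g_i}\Bigr)\le\max_i\mathrm{Var}(g_i).
\end{equation}
Next, let $(\chi,\chi')$ be a centered Gaussian pair with fixed variances and covariance $r$. Let $F,\tilde F$ be bounded functions with bounded continuous derivatives. Then $\e F(x+\chi)\tilde F(y+\chi')$ is continuous in $r$, and as long as the pair is nondegenerate,
\begin{equation}\label{price}
\frac{d}{dr}\,\e F(x+\chi)\tilde F(y+\chi')=\e F'(x+\chi)\tilde F'(y+\chi').
\end{equation}

\subsection{An inequality at the bottom of the support}

Set $c=\min\operatorname{supp}\mu$ and $F=\partial_x\Phi_\mu(c,\cdot)$. Let $\chi$ be centered Gaussian with variance $\xi'(c)$, independent of $h$.

\begin{proposition}\label{prop:stab}
\textup{(a)} If $c>0$, then $\xi''(c)\,\e F'(h+\chi)^2\le1$.

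\textup{(b)} If $h=0$ and $\II\in\CC$, then $c=0$.
\end{proposition}

Both statements are known; see \cite{Chen14,AC15a,Chen17}. The idea of testing a minimizer by adding a small atom goes back to Toninelli \cite{Ton02}. We give a direct proof.

\begin{proof}
Assume that $c>0$. Let $(W_s)$ be a centered Gaussian process with independent increments and $\e W_s^2=\xi'(s)$, independent of $h$. Put
\[
\Gamma_\nu(s)=\e\bigl(\partial_x\Phi_\nu(s,h+W_s)\bigr)^2,\qquad\Gamma=\Gamma_\mu.
\]
For $0<b\le1$, let $\nu^b$ be obtained from $\nu$ by moving the mass of $[0,b]$ to $b$, so that $\nu^b(s)=\nu(s)I(s\ge b)$. We claim that
\begin{equation}\label{sweep}
\PP(\nu)-\PP(\nu^b)=\frac12\int_0^b\xi''(s)\nu(s)\bigl(\Gamma_\nu(s)-s\bigr)\,ds.
\end{equation}
By (P1), we may assume that $\nu$ has finite support. By \eqref{pde}, the function $s\mapsto\e\Phi_\nu(s,h+W_s)$ has derivative $-\frac12\xi''(s)\nu(s)\Gamma_\nu(s)$ between the atoms. By \eqref{rec}, its value at $b$ is $\e\Phi_{\nu^b}(0,h)$. Integrating over $[0,b]$ gives \eqref{sweep}.

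We use \eqref{sweep} twice. First,
\begin{equation}\label{one}
\Gamma(c)\le c.
\end{equation}
Indeed, suppose not. Then $c<1$, because $\Gamma\le1$. Since $\Gamma$ is continuous and $\mu(s)>0$ for $s>c$, \eqref{sweep} gives $\PP(\mu)>\PP(\mu^b)$ for $b$ slightly larger than $c$. This contradicts the minimality of $\mu$.

Second, let $0\le a<c$ and $0<m<1$, and define $\nu$ by $\nu(s)=\max(\mu(s),mI(s\ge a))$. Since $\mu(s)>0$ for $s>c$, dominated convergence gives
\[
d(\nu^c,\mu)=\int_c^1(m-\mu(s))_+\,ds=o(m)\qquad\text{as }m\downarrow0.
\]
So $\PP(\nu^c)=\PP(\mu)+o(m)$, and \eqref{sweep} with $b=c$ yields
\[
0\le\PP(\nu)-\PP(\mu)=\frac m2\int_a^c\xi''(s)\bigl(\Gamma_\nu(s)-s\bigr)\,ds+o(m).
\]
Divide by $m$ and let $m\downarrow0$. Then $\nu\to\mu$, and therefore
\begin{equation}\label{two}
\int_a^c\xi''(s)\bigl(\Gamma(s)-s\bigr)\,ds\ge0\qquad\text{for all }0\le a<c.
\end{equation}

For $s\le c$ we have $\partial_x\Phi_\mu(s,x)=\e F(x+W_c-W_s)$. This follows from \eqref{rec} and (P1) by approximating $\mu$ with finitely supported measures on $[c,1]$. Hence $\Gamma(s)=\e F(h+\chi)F(h+\chi')$, where $\chi,\chi'$ have variance $\xi'(c)$ and covariance $\xi'(s)$. By \eqref{price},
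\begin{equation}\label{gammaprime}
\Gamma'(s)=\xi''(s)\,\e F'(h+\chi)F'(h+\chi'),\qquad0<s<c.
\end{equation}
As $s\uparrow c$, this tends to $\xi''(c)\e F'(h+\chi)^2$. If this limit exceeded $1$, then \eqref{one} would give $\Gamma(s)<s$ on some interval $(a,c)$, contrary to \eqref{two}. This proves (a).

Now let $h=0$ and $\II\in\CC$. Then $\Gamma(0)=0$ because $F$ is odd, and $\xi''$ is strictly increasing on $[0,1]$ because $\II$ is infinite. By \eqref{gammaprime}, the Cauchy--Schwarz inequality and (a), we have $\Gamma'(s)\le\xi''(s)/\xi''(c)<1$ on $(0,c)$. So $\Gamma(s)<s$ on $(0,c)$, contrary to \eqref{two} with $a=0$. Thus $c>0$ is impossible, which proves (b).
\end{proof}

\section{Bounding the coupled free energy}\label{sec:guerra}

From now on, $\Phi_{j,\nu}$, $\PP_j$, $P_j$, $\mu_j$, $c_j$ and $F_j$ denote the objects of Section \ref{sec:parisi} for the $j$-th system. In this section and the next we assume that $c_1,c_2>0$. For $u\in J$, put $\rho=|u|/\sqrt{c_1c_2}\in[0,1]$. The Cauchy--Schwarz inequality, applied to the power series, bounds the first two derivatives of $\xi_{1,2}$:
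\begin{equation}\label{cs}
|\xi_{1,2}'(u)|^2\le\xi_1'(\rho c_1)\,\xi_2'(\rho c_2),\qquad
|\xi_{1,2}''(u)|^2\le\xi_1''(\rho c_1)\,\xi_2''(\rho c_2).
\end{equation}
Hence there is a centered Gaussian pair $(\chi^1,\chi^2)$, independent of $(h^1,h^2)$, with $\e(\chi^j)^2=\xi_j'(c_j)$ and $\e\chi^1\chi^2=\xi_{1,2}'(u)$. Define
\[
\phi(u)=\e F_1(h^1+\chi^1)F_2(h^2+\chi^2),\qquad u\in J.
\]

\begin{proposition}\label{prop:window}
If $u\in J$ and $\phi(u)\ne u$, then $\e\la I(|R(\sigma,\tau)-u|\le\delta)\ra\to0$ for some $\delta>0$.
\end{proposition}

\subsection{A bound on a window}

Let $D=\{(\sigma,\tau):|R(\sigma,\tau)-u|\le\delta\}$, which is nonempty for $N\ge1/\delta$, and let
\[
Z_D=\sum_{(\sigma,\tau)\in D}\exp\bigl(H^1(\sigma)+H^2(\tau)\bigr).
\]

\begin{lemma}\label{lem:guerra}
For $u\in J$, $\delta>0$, $\lambda\in\mathbb R$ and $N\ge1/\delta$,
\[
\frac1N\e\log Z_D\le P_1+P_2+\log\bigl(\cosh\lambda+\phi(u)\sinh\lambda\bigr)-\lambda u+|\lambda|\delta+\frac12\xi_{1,2}''(1)\delta^2.
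\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:window}]
The function $\lambda\mapsto\log(\cosh\lambda+\phi(u)\sinh\lambda)-\lambda u$ vanishes at $0$ and has derivative $\phi(u)-u\ne0$ there. Fix $\lambda$ at which it is negative, and then take $\delta$ small. Lemma \ref{lem:guerra} and (P2) show that
\[
\frac1N\log\la I(D)\ra=\frac1N\bigl(\log Z_D-\log Z^1_N-\log Z^2_N\bigr)
\]
has mean at most $-\eta$ for some $\eta>0$ and all large $N$. By \eqref{var}, its variance is $O(1/N)$. So $\la I(D)\ra\to0$ in probability, and hence in mean.
\end{proof}

\subsection{Proof of Lemma \ref{lem:guerra}}

We use Guerra's interpolation \cite{Guerra03} in the cascade form of \cite{ASS03}. Its extension to two systems is due to Talagrand \cite{Tal06a,Tal11}, and the choice of cross covariance below is that of \cite{Chen14}. For $\alpha\in\mathbb N^k$, write $\alpha|l=(\alpha_1,\ldots,\alpha_l)$.

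\begin{itemize}
\item[(P3)] \emph{Ruelle's cascades} \cite[Theorem 2.9]{Pan13}. Given $0<m_1<\cdots<m_k<1$, there is a random probability vector $(v_\alpha)_{\alpha\in\mathbb N^k}$ with the following property. Let $z_1,\ldots,z_k$ be Gaussian vectors in $\mathbb R^n$. For $l\le k$ and $\gamma\in\mathbb N^l$, let $z_\gamma$ be a copy of $z_l$, all these copies being independent of each other and of $(v_\alpha)$. If $L_k:\mathbb R^n\to\mathbb R$ is Lipschitz and $L_{l-1}(x)=m_l^{-1}\log\e\exp m_lL_l(x+z_l)$, then
\[
\e\log\sum_\alpha v_\alpha\exp L_k\Bigl(x+\sum_{l\le k}z_{\alpha|l}\Bigr)=L_0(x).
\]
\end{itemize}

\noindent\emph{Step 1: interpolation.}
Fix $k\ge2$ and put $m_l=l/(k+1)$. Let $q^j_0=c_j$, $q^j_k=1$, and $q^j_l=\min\{s:\mu_j(s)\ge m_l\}$ for $0<l<k$. The measure $\nu_j=(k+1)^{-1}\sum_{l=0}^k\delta_{q^j_l}$ satisfies $\nu_j(\cdot)=0$ on $[0,c_j)$ and $\nu_j(\cdot)=m_l$ on $[q^j_{l-1},q^j_l)$. It tends to $\mu_j$ as $k\to\infty$.

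For each of the three functions $\xi_1,\xi_2,\xi_{1,2}$, put
\[
\theta(q)=q\xi'(q)-\xi(q),\qquad\Delta(x,q)=\xi(x)-x\xi'(q)+\theta(q),
\]
with the same subscript. By convexity, $\theta\ge0$ and $\Delta\ge0$ for arguments in $[-1,1]$. Also $\theta$ is nondecreasing on $[0,1]$. Take independent centered Gaussian variables $y_0$ and $y_l,z^1_l,z^2_l$, $1\le l\le k$, with
\begin{gather*}
\e y_0^2=\theta_1(c_1)+\theta_2(c_2)+2\theta_{1,2}(u),\qquad
\e y_l^2=\sum_{j=1,2}\bigl(\theta_j(q^j_l)-\theta_j(q^j_{l-1})\bigr),\\
\e(z^j_l)^2=\xi_j'(q^j_l)-\xi_j'(q^j_{l-1}).
\end{gather*}
Using independent copies of these at the vertices of the tree, as in (P3), set
\[
Y(\alpha)=y_0+\sum_{l=1}^ky_{\alpha|l},\qquad\zeta^j(\alpha)=\chi^j+\sum_{l=1}^kz^j_{\alpha|l}.
\]
Let $(\zeta^1_i,\zeta^2_i)_{i\le N}$ be independent copies of the process $(\zeta^1,\zeta^2)$. These copies, the process $Y$, the weights $(v_\alpha)$ and the pair of Hamiltonians are taken to be independent. For $\omega=(\sigma,\tau,\alpha)\in D\times\mathbb N^k$, define
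\[
\mathcal X(\omega)=X^1(\sigma)+X^2(\tau)+\sqrt N\,Y(\alpha),\qquad
\mathcal Y(\omega)=\sum_{i\le N}\bigl(\zeta^1_i(\alpha)\sigma_i+\zeta^2_i(\alpha)\tau_i\bigr),
\]
and for $0\le s\le1$,
\[
\Psi(s)=\frac1N\e\log\sum_\omega v_\alpha\exp\Bigl(\sqrt s\,\mathcal X(\omega)+\sqrt{1-s}\,\mathcal Y(\omega)+\sum_{i\le N}(h^1_i\sigma_i+h^2_i\tau_i)\Bigr).
\]
If the longest common initial segment of $\alpha$ and $\alpha'$ has length $l$, then
\begin{align*}
C(\omega,\omega')&:=N^{-1}\bigl(\e\mathcal X(\omega)\mathcal X(\omega')-\e\mathcal Y(\omega)\mathcal Y(\omega')\bigr)\\
&=\Delta_1(R(\sigma,\sigma'),q^1_l)+\Delta_2(R(\tau,\tau'),q^2_l)+\Delta_{1,2}(R(\sigma,\tau'),u)+\Delta_{1,2}(R(\sigma',\tau),u).
\end{align*}
Thus $C\ge0$, and $C(\omega,\omega)=2\Delta_{1,2}(R(\sigma,\tau),u)\le\xi_{1,2}''(1)\delta^2$. Gaussian integration by parts gives $\Psi'(s)=\frac12\e\la C(\omega,\omega)-C(\omega,\omega')\ra_s$, where $\la\cdot\ra_s$ is the Gibbs average associated with $\Psi(s)$. Therefore
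\begin{equation}\label{interp}
\Psi(1)\le\Psi(0)+\frac12\xi_{1,2}''(1)\delta^2.
\end{equation}
At $s=1$ the sum factorizes. By (P3) with a linear function, and since $\theta_j'(s)=s\xi_j''(s)$,
\begin{equation}\label{psi1}
\Psi(1)-\frac1N\e\log Z_D=\frac12\sum_{l=1}^km_l\,\e y_l^2=\frac12\sum_{j=1,2}\int_0^1s\,\xi_j''(s)\nu_j(s)\,ds.
\end{equation}

\smallskip
\noindent\emph{Step 2: the bound at $s=0$.}
On $D$ we have $1\le\exp N(\lambda R(\sigma,\tau)-\lambda u+|\lambda|\delta)$. Insert this factor and extend the sum to all $(\sigma,\tau)$. The sum over the two spins at one site is the exponential of
\begin{align*}
L_k(x_1,x_2)&=\log\sum_{\epsilon_1,\epsilon_2=\pm1}\exp(\epsilon_1x_1+\epsilon_2x_2+\lambda\epsilon_1\epsilon_2)\\
&=\log(2\cosh x_1)+\log(2\cosh x_2)+\log(\cosh\lambda+\sinh\lambda\tanh x_1\tanh x_2),
\end{align*}
evaluated at $x_j=h^j_i+\zeta^j_i(\alpha)$. Apply (P3) conditionally on the variables $h^j_i$ and $\chi^j_i$. The sites are independent, so the recursion splits into a sum over them, and
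\begin{equation}\label{psi0}
\Psi(0)\le\e L_0(h^1+\chi^1,h^2+\chi^2)-\lambda u+|\lambda|\delta,
\end{equation}
where $L_{l-1}(x_1,x_2)=m_l^{-1}\log\e\exp m_lL_l(x_1+z^1_l,x_2+z^2_l)$.

Write $f_{j,l}=\Phi_{j,\nu_j}(q^j_l,\cdot)$ and $K_l(x_1,x_2)=\cosh\lambda+\sinh\lambda\,f_{1,l}'(x_1)f_{2,l}'(x_2)>0$. We claim that
\begin{equation}\label{ind}
L_l(x_1,x_2)\le f_{1,l}(x_1)+f_{2,l}(x_2)+\log K_l(x_1,x_2),\qquad0\le l\le k.
\end{equation}
For $l=k$ this is an equality. Assume it for some $l\ge1$, and put
\[
V_j=\exp m_l\bigl(f_{j,l}(x_j+z^j_l)-f_{j,l-1}(x_j)\bigr).
\]
By \eqref{rec} and its derivative in $x$, we have $\e V_j=1$ and $\e V_jf_{j,l}'(x_j+z^j_l)=f_{j,l-1}'(x_j)$. Since $m_l<1$ and $z^1_l,z^2_l$ are independent, Jensen's inequality gives
\begin{align*}
L_{l-1}(x_1,x_2)-f_{1,l-1}(x_1)-f_{2,l-1}(x_2)&\le\frac1{m_l}\log\e V_1V_2K_l(x_1+z^1_l,x_2+z^2_l)^{m_l}\\
&\le\log\e V_1V_2K_l(x_1+z^1_l,x_2+z^2_l)=\log K_{l-1}(x_1,x_2).
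\end{align*}
This proves \eqref{ind}.

By \eqref{rec} with $m=0$, we have $\e f_{j,0}(h^j+\chi^j)=\e\Phi_{j,\nu_j}(0,h^j)$. Combining \eqref{interp}--\eqref{ind} and using Jensen's inequality once more, we obtain
\[
\frac1N\e\log Z_D\le\PP_1(\nu_1)+\PP_2(\nu_2)+\log\e K_0(h^1+\chi^1,h^2+\chi^2)-\lambda u+|\lambda|\delta+\frac12\xi_{1,2}''(1)\delta^2.
\]
As $k\to\infty$, (P1) gives $\PP_j(\nu_j)\to P_j$ and $f_{j,0}'\to F_j$ uniformly. The lemma follows.\qed

\section{Uniqueness of the location of the overlap}\label{sec:unique}

The next statement is the contraction argument of \cite{Chen14}. We do not need to show that $\phi$ maps $J$ into itself, because the existence of a fixed point will follow from the existence of a limit law for the overlap.

\begin{proposition}\label{prop:unique}
If $\II_1\in\CC$, then $\phi$ has at most one fixed point in $J$.
\end{proposition}

\begin{proof}
The function $\phi$ is continuous on $J$. Let $u$ be an interior point of $J$, so that $\rho<1$ and $(\chi^1,\chi^2)$ is nondegenerate by \eqref{cs}. By \eqref{price},
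\[
\phi'(u)=\xi_{1,2}''(u)\,\e F_1'(h^1+\chi^1)F_2'(h^2+\chi^2).
\]
The Cauchy--Schwarz inequality, \eqref{cs} and Proposition \ref{prop:stab}(a) give
\[
|\phi'(u)|^2\le\frac{\xi_1''(\rho c_1)}{\xi_1''(c_1)}\cdot\frac{\xi_2''(\rho c_2)}{\xi_2''(c_2)}<1,
\]
since $\xi_1''$ is strictly increasing on $[0,1]$. So $\phi(u)-u$ is strictly decreasing on $J$.
\end{proof}

\section{Bounding the overlap through identities}\label{sec:id}

In this section we assume either the hypotheses of Theorem \ref{thm:T} or that $t_p<1$ for some $p\in\II_1\cap\II_2$. Put $b_j=c_j$ if $\II_j\in\CC$, and $b_j=1$ otherwise.

\begin{proposition}\label{prop:range}
Every subsequential limit of the law of $R(\sigma,\tau)$ under $\e\la\cdot\ra$ is carried by $[-\sqrt{b_1b_2},\sqrt{b_1b_2}]$.
\end{proposition}

By passing to a further subsequence, we may assume that the arrays
\[
Q^1_{\ell,\ell'}=|R(\sigma^\ell,\sigma^{\ell'})|,\qquad Q^2_{\ell,\ell'}=|R(\tau^\ell,\tau^{\ell'})|,\qquad Q_{\ell,\ell'}=|R(\sigma^\ell,\tau^{\ell'})|
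\]
converge jointly in distribution under $\e\la\cdot\ra$. We keep the same letters for the limit and write $\p$ and $\e$ for its law and expectation. This law is invariant under separate permutations of the labels of the $\sigma$'s and of the $\tau$'s.

\subsection{Identities for the limit array}

The following lemma is due to Chen and Panchenko \cite{CP13}; its second part is a form of the Ghirlanda--Guerra identities \cite{GG98,Pan10}. We include the proof.

\begin{lemma}\label{lem:id}
Almost surely, all the $Q_{\ell,\ell'}$ are equal to $Q:=Q_{1,1}$. If $\II_1\in\CC$, then
\begin{equation}\label{gg}
n\,\e f\psi(Q^1_{1,n+1})=\e f\int\psi\,d\mu_1+\sum_{\ell=2}^n\e f\psi(Q^1_{1,\ell})
\end{equation}
for all $n,n'\ge1$, every bounded Borel function $\psi$, and every bounded Borel function $f$ of the entries that involve only $\sigma^1,\ldots,\sigma^n,\tau^1,\ldots,\tau^{n'}$. The same holds with the systems interchanged.
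\end{lemma}

\begin{proof}
Let $p\in\II_1$ and $e_p=\partial P_1/\partial\beta_{1,p}$. For fixed small $|\lambda|$, (P2) and \eqref{var} show that $N^{-1}\log\la\exp\lambda X^1_p(\sigma)\ra$ converges in probability to the increment of $P_1$ when $\lambda$ is added to $\beta_{1,p}$. This increment is $\lambda e_p+o(\lambda)$. Markov's inequality, with small $\lambda$ of either sign, then gives $\e\la I(|N^{-1}X^1_p(\sigma)-e_p|>\varepsilon)\ra\to0$ for every $\varepsilon>0$. Since $\e\max_\sigma X^1_p(\sigma)^2=O(N^2)$, it follows that
\begin{equation}\label{energy}
\e\bigl\la|N^{-1}X^1_p(\sigma)-e_p|\bigr\ra\to0.
\end{equation}

For continuous $f$ as in the statement, define two bounded linear functionals on $C[0,1]$:
\begin{align*}
A_f(\psi)&=\e\Bigl[f\Bigl(\int\psi\,d\mu_1+\sum_{\ell=2}^n\psi(Q^1_{1,\ell})-n\psi(Q^1_{1,n+1})\Bigr)\Bigr],\\
B_f(\psi)&=\e\Bigl[f\Bigl(\sum_{\ell=1}^{n'}\psi(Q_{1,\ell})-n'\psi(Q_{1,n'+1})\Bigr)\Bigr].
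\end{align*}
Both vanish on constants. Let $\psi_p(x)=x^{2p}$. Gaussian integration by parts gives
\begin{align*}
\frac1N\e\la fX^1_p(\sigma^1)\ra
&=\beta_{1,p}\,\e\Bigl\la f\Bigl(1+\sum_{\ell=2}^n\psi_p(Q^1_{1,\ell})-n\psi_p(Q^1_{1,n+1})\Bigr)\Bigr\ra\\
&\quad+t_p\beta_{2,p}\,\e\Bigl\la f\Bigl(\sum_{\ell=1}^{n'}\psi_p(Q_{1,\ell})-n'\psi_p(Q_{1,n'+1})\Bigr)\Bigr\ra.
\end{align*}
By \eqref{energy} and (P2), the left side tends to $\beta_{1,p}(1-\int\psi_p\,d\mu_1)\,\e f$. Hence
\begin{equation}\label{AB}
\beta_{1,p}A_f(\psi_p)+t_p\beta_{2,p}B_f(\psi_p)=0,\qquad p\in\II_1.
\end{equation}

We claim that there is $p_0$ such that $B_f(\psi_{p_0})=0$ for all $f$. Under the hypotheses of Theorem \ref{thm:T}, \eqref{AB} and $(C_1)$ show that $A_f+\kappa B_f$ vanishes on $\psi_p$ for $p\in\mathcal A$, and therefore on all of $C[0,1]$. Then \eqref{AB} at $p_0$ reads $(\beta_{2,p_0}-\kappa\beta_{1,p_0})B_f(\psi_{p_0})=0$, which is the claim. In the other case, take $p_0\in\II_1\cap\II_2$ with $t_{p_0}<1$. The process $\tilde X=X^2_{p_0}-t_{p_0}X^1_{p_0}$ is independent of $H^1$, so $\e\la\tilde X(\sigma^1)^2\ra\le N$ and $N^{-1}\e\la f\tilde X(\sigma^1)\ra\to0$. By integration by parts, this limit equals $(1-t_{p_0}^2)\beta_{2,p_0}B_f(\psi_{p_0})$, and the claim follows again.

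Take $n=n'=1$ and $f=\psi_{p_0}(Q_{1,1})$. By symmetry,
\[
0=B_f(\psi_{p_0})=\frac12\,\e\bigl(\psi_{p_0}(Q_{1,1})-\psi_{p_0}(Q_{1,2})\bigr)^2,
\]
so $Q_{1,1}=Q_{1,2}$ almost surely. Interchanging the systems gives $Q_{1,1}=Q_{2,1}$. By permutation invariance, all the $Q_{\ell,\ell'}$ are equal.

It follows that $B_f=0$ for every $f$, and then \eqref{AB} gives $A_f(\psi_p)=0$ for $p\in\II_1$. If $\II_1\in\CC$, then $A_f=0$. This is \eqref{gg} for continuous $f$ and $\psi$. Both sides of \eqref{gg} integrate $f\otimes\psi$ against finite measures, so it extends to bounded Borel functions.
\end{proof}

\subsection{Proof of Proposition \ref{prop:range}}

Suppose that $\p(Q>b)>0$ for some $b>\sqrt{b_1b_2}$. Choose $a_j>b_j$ with $a_1a_2<b^2$, and consider the events
\[
E_{n,n'}=\bigl\{Q>b,\ \ Q^1_{\ell,\ell'}\le a_1\text{ for }\ell<\ell'\le n,\ \ Q^2_{\ell,\ell'}\le a_2\text{ for }\ell<\ell'\le n'\bigr\}.
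\]
As in \cite{CP13}, all of them have positive probability. Indeed, if $\II_1\in\CC$, then \eqref{gg} with $f=I(E_{n,n'})$ and $\psi(x)=I(x>a_1)$, together with symmetry, gives
\[
\p\bigl(E_{n,n'}\cap\{Q^1_{\ell,n+1}>a_1\}\bigr)=\frac1n\,\mu_1((a_1,1])\,\p(E_{n,n'})\qquad\text{for each }\ell\le n.
\]
A union bound over $\ell$ yields $\p(E_{n+1,n'})\ge\mu_1([0,a_1])\,\p(E_{n,n'})$, and $\mu_1([0,a_1])>0$ because $a_1>c_1$. If $\II_1\notin\CC$, then $a_1>1$ and $E_{n+1,n'}=E_{n,n'}$. The same applies to the second index. Since $\p(E_{1,1})>0$, induction gives $\p(E_{n,n})>0$ for every $n$.

Now consider the symmetric $N\times N$ matrices
\[
M_1=\frac1N\sum_{\ell\le n}\sigma^\ell(\sigma^\ell)^{\mathsf T},\qquad M_2=\frac1N\sum_{\ell\le n}\tau^\ell(\tau^\ell)^{\mathsf T}.
\]
The Cauchy--Schwarz inequality $(\operatorname{tr}M_1M_2)^2\le\operatorname{tr}M_1^2\cdot\operatorname{tr}M_2^2$ says that
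\[
\Bigl(\sum_{\ell,\ell'\le n}(Q_{\ell,\ell'})^2\Bigr)^2\le\sum_{\ell,\ell'\le n}(Q^1_{\ell,\ell'})^2\cdot\sum_{\ell,\ell'\le n}(Q^2_{\ell,\ell'})^2.
\]
This is a closed condition on the arrays, so it holds almost surely in the limit. By Lemma \ref{lem:id}, the left side then equals $n^4Q^4$. Evaluating on $E_{n,n}$, we find
\[
b^4\le\Bigl(a_1^2+\frac1n\Bigr)\Bigl(a_2^2+\frac1n\Bigr)\qquad\text{for every }n.
\]
Letting $n\to\infty$ gives $b^2\le a_1a_2$, a contradiction.\qed

\section{Proofs of Theorems \ref{thm:T} and \ref{thm:D}}\label{sec:end}

Assume the hypotheses of either theorem, and let $\pi$ be any subsequential limit of the law of $R(\sigma,\tau)$ under $\e\la\cdot\ra$. By compactness, it suffices to show that $\pi=\delta_{u_f}$ with $u_f$ independent of the subsequence.

Suppose that $\II_j\in\CC$ and $\e(h^j)^2=0$ for some $j$. Then $b_j=c_j=0$ by Proposition \ref{prop:stab}(b), and Proposition \ref{prop:range} gives $\pi=\delta_0$. This proves the assertions about zero field.

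It remains to treat the case $\II_1,\II_2\in\CC$, which always holds in Theorem \ref{thm:T}. By Proposition \ref{prop:range}, $\pi$ is carried by $J$. If $c_1c_2=0$, then $\pi=\delta_0$. Otherwise, Proposition \ref{prop:window} shows that every $u\in J$ with $\phi(u)\ne u$ has an open neighborhood of $\pi$-measure zero. So the support of $\pi$, which is nonempty, consists of fixed points of $\phi$. By Proposition \ref{prop:unique}, $\phi$ has exactly one fixed point $u_f$, and $\pi=\delta_{u_f}$.\qed

\end{document}
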